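\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\re}{\upharpoonright}
\newcommand{\Ne}{\mathsf{N}}
\newcommand{\Diff}{\mathsf{D}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\PD}{\mathsf{PD}}
\newcommand{\VL}{\mathsf{V=L}}
\newcommand{\GL}{\mathsf{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\XX}{\mathcal{X}}
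\newcommand{\RRR}{\mathbb{R}}

\begin{document}

\title{Squares of function spaces over zero-dimensional Borel spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Arhangel'skii asked whether the function space $C_p(X)$ is (linearly) homeomorphic to its square. We settle this problem for zero-dimensional Borel spaces, answering questions of G\'orak, Krupski and Marciszewski. For infinite zero-dimensional separable metrizable $X$, we prove the following:
\begin{itemize}
\item If $X$ is Borel then $C_p(X)$ is linearly homeomorphic to $C_p(X)\times C_p(X)$,
\item Under $\AD$, the same holds for every $X$,
\item Under $\VL$, there is a coanalytic $X$ such that $C_p(X)$ is not even homeomorphic to $C_p(X)\times C_p(X)$.
\end{itemize}
We also show that the zero-dimensional Borel spaces yield exactly $\aleph_1$ function spaces up to linear homeomorphism.
\end{abstract}

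\maketitle

\tableofcontents

\section{Introduction}

Our base theory is $\ZF+\DC$, and spaces are separable and metrizable unless something else is said. Given a space $X$, we denote by $C_p(X)$ the topological vector space of continuous real-valued functions on $X$, with the topology of pointwise convergence. We write $E\cong F$ when $E$ and $F$ are linearly homeomorphic.

An old problem of Arhangel'skii asks whether $C_p(X)$ is homeomorphic, or even linearly homeomorphic, to $C_p(X)\times C_p(X)$ for every infinite compact or metrizable $X$ (see \cite[Section 1]{KM} for its history). Gul'ko \cite{Gu} and Marciszewski \cite{Ma} found non-metrizable compact counterexamples. Pol \cite{Po} showed that the linear version fails for a Cook continuum, and for a rigid Bernstein subset $B$ of the real line. Later, Krupski and Marciszewski \cite{KM} proved that $C_p(B)$ is not homeomorphic to its square at all.

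The Cook continuum is compact but has positive dimension, while $B$ is zero-dimensional but is built with the Axiom of Choice. This leads to the following question, which is \cite[Question 6.2]{GKM} (finite spaces must of course be excluded).

\begin{question}[G\'orak, Krupski, Marciszewski]\label{question_main}
Let $X$ be an infinite Borel subspace of the Cantor set. Is $C_p(X)$ homeomorphic to its square? Is it uniformly, or linearly, homeomorphic to its square?
\end{question}

A linear homeomorphism was known to exist for several classes of infinite zero-dimensional spaces, by work of Arhangel'skii and of Baars and de Groot (see \cite{BdG} and \cite[Section 5]{KM}). These include the compact spaces, the Polish spaces that are not $\sigma$-compact, and the countable spaces that are either non-scattered or of scattered height at most $\omega$. The last two questions of \cite{KM} ask about arbitrary countable spaces and about $\sigma$-compact Polish spaces. In \cite{GKM}, a \emph{uniform} homeomorphism is obtained for every infinite zero-dimensional Polish space. The following result answers all of these questions in their strongest form (see Theorem \ref{theorem_main}).

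\begin{theorem}\label{theorem_intro_borel}
Let $X$ be an infinite zero-dimensional Borel space. Then $C_p(X)\cong C_p(X)\times C_p(X)$.
\end{theorem}

Beyond the Borel sets, the answer depends on set theory (see Theorems \ref{theorem_main} and \ref{theorem_counterexample}). As usual, $\AD$ and $\PD$ stand for the Axiom of Determinacy and for Projective Determinacy.

\begin{theorem}\label{theorem_intro_ad}
Under $\AD$, we have $C_p(X)\cong C_p(X)\times C_p(X)$ for every infinite zero-dimensional space $X$. Under $\PD$, this holds whenever $X$ is also projective.
\end{theorem}

\begin{theorem}\label{theorem_intro_vl}
Under $\VL$, there is an infinite zero-dimensional coanalytic space $X$ such that $C_p(X)$ is not homeomorphic to $C_p(X)\times C_p(X)$.
\end{theorem}

Theorem \ref{theorem_intro_borel} also has consequences for the linear classification of function spaces, such as the following (see Section \ref{section_counting}).

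\begin{theorem}\label{theorem_intro_counting}
In $\ZFC$, up to linear homeomorphism, there are exactly $\aleph_1$ spaces of the form $C_p(X)$ with $X$ zero-dimensional and Borel.
\end{theorem}

The key idea comes from the article \cite{MV} of Medini and Vidny\'anszky, who extended a theorem of Ostrovsky \cite{Os} on $\sigma$-homogeneity. They pass to a clopen piece of least Wadge complexity, show that this piece is strongly homogeneous by means of theorems of van Engelen and Steel, then remove it and repeat. A partition into homogeneous sets is not enough for our purposes, because $C_p(X)$ depends on how the pieces accumulate to one another. So we minimize a second time, making the types of the pieces already removed uniformly dense along the new one. This requires those types to be well-quasi-ordered by closed embeddability. In the end, the space is assembled from parts that contain two closed copies of themselves, possibly glued at one point, and a version of Pe\l czy\'nski's decomposition method \cite{Pe} applies.

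The plan of showing that an inductively generated class is well-quasi-ordered, and then using this to show that the class contains everything, is taken from Laver \cite{La}. Better-quasi-orders were applied to Borel sets by van Engelen, Miller and Steel \cite{vEMS} and by Louveau and Saint-Raymond \cite{LSR}. Corollary \ref{corollary_wqo} is close to their results, and we claim no priority for it. Finally, Theorem \ref{theorem_intro_vl} combines a coanalytic set constructed in \cite{MV} with the argument of \cite{KM}.

\section{Preliminaries and notation}

For descriptive set theory we follow \cite{Ke}. We write $X\approx Y$ if $X$ and $Y$ are homeomorphic, and $X\sqsubseteq Y$ if $X$ is homeomorphic to a closed subspace of $Y$. The topological sum is denoted by $\oplus$. A space is \emph{strongly homogeneous} if it is homeomorphic to each of its non-empty clopen subspaces.

Zero-dimensional spaces will be viewed as subspaces of $2^\omega$, with the usual ultrametric $d$. Given $s\in 2^{<\omega}$ and $X\subseteq 2^\omega$, set $\Ne_s=\{x\in 2^\omega:s\subseteq x\}$ and $s^\frown X=\{s^\frown x:x\in X\}$. In order to prove Theorems \ref{theorem_intro_borel} and \ref{theorem_intro_ad} together, we let $\CC$ denote one of the following families:
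\begin{itemize}
\item The Borel subsets of $2^\omega$, with no additional assumption,
\item The projective subsets of $2^\omega$, assuming $\PD$,
\item All subsets of $2^\omega$, assuming $\AD$.
\end{itemize}
We write $A\leq_{\mathsf{W}}B$ if $A=f^{-1}[B]$ for some continuous $f:2^\omega\longrightarrow 2^\omega$. In each of the three cases, $\leq_{\mathsf{W}}$ is well-founded on $\CC$, and Wadge's Lemma holds: if $A,B\in\CC$ then $A\leq_{\mathsf{W}}B$ or $B\leq_{\mathsf{W}}2^\omega\setminus A$ (see \cite[Section 21.E]{Ke}).

A quasi-order $Q$ is a \emph{well-quasi-order} (\emph{wqo}) if for every sequence $(q_n:n\in\omega)$ in $Q$ there are $m<n$ with $q_m\leq q_n$. We will use three standard properties of a wqo:
\begin{itemize}
\item Its initial segments are well-founded under inclusion,
\item Each initial segment is the complement of the upward closure of a finite set,
\item In each sequence, all but finitely many terms lie below infinitely many terms.
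\end{itemize}
A map $f:[N]^\omega\longrightarrow Q$, where $N\subseteq\omega$ is infinite, is \emph{bad} if it is locally constant and $f(Z)\not\leq f(Z\setminus\{\min Z\})$ for every $Z$. If there are no bad maps then $Q$ is a \emph{better-quasi-order} (\emph{bqo}). Finite quasi-orders and well-orders are bqo, and so is any quasi-order that is a finite union of bqo subsets (see \cite{Pq}). Since bad maps have countable range, $Q$ is bqo as soon as its countable subsets are.

\begin{lemma}\label{lemma_cofinite}
Let $Q$ be a quasi-order in which every element lies below all but finitely many elements. Then $Q$ is bqo.
\end{lemma}
\begin{proof}
Suppose that $f:[N]^\omega\longrightarrow Q$ is bad. Pick a finite $s\subseteq N$ and an infinite $M\subseteq N$ above $s$ such that $f(s\cup Z)$ is the same for all $Z\in[M]^\omega$. Delete the elements of $s\cup Z$ that belong to $s$ one at a time, starting from the least. At each step, the old value of $f$ is not below the new one, hence it leaves finitely many possibilities for the new one. So $f$ has finite range on $[M]^\omega$, which is impossible because finite quasi-orders are bqo.
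\end{proof}

The next result is a special case of Laver's labeled version \cite[Section 2]{La} of Nash-Williams' tree theorem \cite{NW}. Here $s\wedge t$ is the longest common initial segment of $s$ and $t$.\footnote{\,This case does not need the Axiom of Choice. The trees, and the order on the countably many labels that occur, are coded by a real $a$. The labels remain bqo in $\GL[a]$ by absoluteness of well-foundedness, so the theorem can be applied there.}

\begin{theorem}[Nash-Williams, Laver]\label{theorem_trees}
Let $Q$ be bqo. For $n\in\omega$, let $T_n\subseteq\omega^{<\omega}$ be a non-empty tree and let $l_n:T_n\longrightarrow Q$. Then there are $m<n$ and an injection $\varphi:T_m\longrightarrow T_n$ such that $\varphi(s\wedge t)=\varphi(s)\wedge\varphi(t)$ and $l_m(t)\leq l_n(\varphi(t))$ for all $s,t\in T_m$.
\end{theorem}

\section{Standard spaces}

In this section, we recall the homogeneous pieces produced in \cite{MV} and compare them under $\sqsubseteq$. They come in two kinds.

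The first kind consists of the members of van Engelen's classes $\XX_n^{(i)}$ from \cite{vE}. We will call these spaces \emph{low}. The only facts that we need are the following, which are immediate from \cite[Proposition 2.4, Definition 7.1, Theorems 7.2 and 7.3]{MV}.

\begin{theorem}[van Engelen]\label{theorem_low}
Up to homeomorphism, there are countably many low spaces. They are Borel and strongly homogeneous. Furthermore:
\begin{itemize}
\item All of them but one (the member of $\XX_\omega$) are finite Boolean combinations of $\bS^0_2$ sets whenever they are embedded in $2^\omega$,
\item For each $k\geq 1$, only finitely many of them are homeomorphic to a subset of $2^\omega$ in the difference class $\Diff_{2k}(\bS^0_2)$.
\end{itemize}
\end{theorem}

The second kind involves the \emph{good} Wadge classes of \cite{CMM} (see also \cite[Definition 6.2]{MV}). These are certain non-selfdual Wadge classes in $2^\omega$. They are closed under intersections with clopen sets, and they satisfy Theorem \ref{theorem_steel} below; nothing else about them will be used. A set $B\subseteq 2^\omega$ is \emph{everywhere properly} $\bG$ if, for every $s\in 2^{<\omega}$, the set $B\cap\Ne_s$ belongs to $\bG$ but its complement does not. The following is a case of \cite[Theorem 2]{St} (see \cite[Theorem 6.1 and Lemma 6.3]{MV}).

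\begin{theorem}[Steel]\label{theorem_steel}
Let $\bG\subseteq\CC$ be a good Wadge class, and let $A,B\subseteq 2^\omega$ be everywhere properly $\bG$. If $A$ and $B$ are both meager or both comeager then $A\approx B$.
\end{theorem}

\begin{definition}
A space is \emph{high of class $\bG$} if $\bG\subseteq\CC$ is a good Wadge class and the space is homeomorphic to a meager or comeager subset of $2^\omega$ that is everywhere properly $\bG$. A space is \emph{standard} if it is strongly homogeneous, and either low or high of some class.
\end{definition}

Standard spaces are non-empty. The next theorem is what the proof of \cite[Lemma 8.1]{MV} establishes: Case 2 of that proof gives a low space, and Case 3 gives a high one. For the Borel and projective versions of these results, see \cite[Section 13]{MV}.

\begin{theorem}[Medini, Vidny\'anszky]\label{theorem_piece}
Every non-empty $X\in\CC$ has a standard clopen subspace.
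\end{theorem}

\begin{lemma}\label{lemma_high}
Let $B$ be high of class $\bG$. Then $A\sqsubseteq B$ for every $A\in\bG$.
\end{lemma}
\begin{proof}
Assume that $B\subseteq 2^\omega$ is everywhere properly $\bG$, and meager or comeager. Identify $2^\omega\times 2^\omega$ with $2^\omega$ by interleaving. The trace of $B\times 2^\omega$ on a basic clopen set has the form $(B\cap\Ne_s)\times\Ne_t$. This set belongs to $\bG$, and $B\cap\Ne_s$ is a continuous preimage of it. Hence $B\times 2^\omega$ is everywhere properly $\bG$. It also has the same category as $B$, so $B\times 2^\omega\approx B$ by Theorem \ref{theorem_steel}.

Now let $A\in\bG$. Since the complement of $B$ is not in $\bG$, Wadge's Lemma gives a continuous $f$ with $A=f^{-1}[B]$. Then $x\longmapsto(f(x),x)$ is a closed embedding of $A$ into $B\times 2^\omega$.
\end{proof}

For low spaces, we use a trick of Harrington for making reductions injective, which appears in \cite{St}.

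\begin{lemma}\label{lemma_harrington}
Let $A\subseteq 2^\omega$ be a finite Boolean combination of $\bS^0_2$ sets. Then there is $k\geq 1$ such that $A\sqsubseteq B$ for every Borel $B\subseteq 2^\omega$ with $B\notin\Diff_{2k}(\bS^0_2)$.
\end{lemma}
\begin{proof}
Consider the Cantor set $Z=\{0,1,a,b\}^\omega$. Let $G\subseteq Z$ be the $G_\delta$ set of sequences with infinitely many entries in $\{0,1\}$, and let $\phi:G\longrightarrow 2^\omega$ be the continuous map that erases the letters $a$ and $b$. Set
$$
A^*=\phi^{-1}[A]\cup\{z\in Z:z\text{ is eventually equal to }a\}.
$$
This is a finite Boolean combination of $\bS^0_2$ sets, so we can fix $k$ such that $Z\setminus A^*\in\Diff_{2k}(\bS^0_2)$. Let $B$ be as in the statement. By Wadge's Lemma, there is a continuous $g:Z\longrightarrow 2^\omega$ with $A^*=g^{-1}[B]$.

For every finite word $u$, we have $g(uaaa\ldots)\in B$ and $g(ubbb\ldots)\notin B$. So there is a least $m(u)$ such that the cylinders determined by $ua^{m(u)}$ and $ub^{m(u)}$ have disjoint images under $g$. Define words $u_s$ for $s\in 2^{<\omega}$ by
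$$
u_\varnothing=\varnothing,\qquad u_{s^\frown 0}=u_s\,a^{m(u_s)}\,0,\qquad u_{s^\frown 1}=u_s\,b^{m(u_s)}\,1,
$$
and set $h(x)=\bigcup_{n\in\omega}u_{x\re n}$. Then $h:2^\omega\longrightarrow G$ is continuous, $\phi\circ h$ is the identity, and $g\circ h$ is injective. Therefore $g\circ h$ maps $A$ homeomorphically onto the intersection of $B$ with a compact set.
\end{proof}

\begin{proposition}\label{proposition_standard_bqo}
The standard spaces are bqo under $\sqsubseteq$.
\end{proposition}
\begin{proof}
Set aside the exceptional space of Theorem \ref{theorem_low}. By that theorem and Lemma \ref{lemma_harrington}, each of the remaining low spaces lies below all but finitely many of them, up to homeomorphism. So they are bqo by Lemma \ref{lemma_cofinite}.

Next, consider countably many high spaces, and choose a class for each one. Two non-selfdual Wadge classes are comparable under inclusion unless they are dual to each other. Hence the chosen classes split into two well-ordered chains. By Lemma \ref{lemma_high}, the spaces corresponding to either chain are bqo. Since finite unions of bqo subsets are bqo, the proof is complete.
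\end{proof}

\section{Extending closed embeddings}

The following notions describe how the rest of a space approaches a closed subset.

\begin{definition}
Let $X\subseteq 2^\omega$. A \emph{cellular family in $X$} is a (possibly empty) family $\UU$ of pairwise disjoint non-empty clopen subsets of $X$. Its \emph{kernel} is the closed set $A=X\setminus\bigcup\UU$. When $A\neq\varnothing$, we will say that:
\begin{itemize}
\item $\UU$ is \emph{null} if, for every $\varepsilon>0$, all but finitely many $U\in\UU$ are contained in a ball of radius $\varepsilon$ centered at a point of $A$,
\item $\UU$ is \emph{rich} if, for every $U\in\UU$ and every open $W\subseteq X$ that meets $A$, there are infinitely many $V\in\UU$ such that $V\subseteq W$ and $U\sqsubseteq V$.
\end{itemize}
We will say that $\UU$ is \emph{regular} if either $A=\varnothing$, or $A$ is standard and $\UU$ is null and rich.
\end{definition}

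Cellular families are countable by separability. The proof of the next lemma is in the style of Knaster and Reichbach \cite{KR}.

\begin{lemma}\label{lemma_extension}
Let $\UU$ be a null cellular family in $X$ with kernel $A$, and let $\VV$ be a rich cellular family in $Y$ with kernel $B$. Assume that $A\sqsubseteq B$, and that for every $U\in\UU$ there is $V\in\VV$ with $U\sqsubseteq V$. Then $X\sqsubseteq Y$.
\end{lemma}
\begin{proof}
Fix a closed embedding $h:A\longrightarrow B$, and list $\UU$ without repetitions as $U_0,U_1,\ldots$. Since $\UU$ is null, there are $a_n\in A$ such that $\sup\{d(x,a_n):x\in U_n\}$ tends to $0$ in case the list is infinite. Since $\VV$ is rich, we can recursively choose distinct $V_n\in\VV$ and closed embeddings $h_n:U_n\longrightarrow V_n$, with $V_n$ contained in the ball of radius $2^{-n}$ around $h(a_n)$. We will show that the injection $H=h\cup\bigcup_n h_n$ is a closed embedding.

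Define $r:X\longrightarrow A$ to be the identity on $A$ and constantly $a_n$ on $U_n$. If a sequence $(x_k:k\in\omega)$ in $X$ has only finitely many terms in each $U_n$, then
\begin{equation}\label{equation_close}
d(x_k,r(x_k))\to 0\qquad\text{and}\qquad d(H(x_k),h(r(x_k)))\to 0.
\end{equation}
Clearly $H$ is continuous on each $U_n$. If $x_k\to a\in A$ then \eqref{equation_close} applies, so $r(x_k)\to a$ and $H(x_k)\to h(a)$. Thus $H$ is continuous.

It remains to show that $(x_k:k\in\omega)$ has a subsequence that converges in $X$ whenever $(H(x_k):k\in\omega)$ converges in $Y$. If some $U_n$ contains infinitely many terms, this holds because $h_n$ is a closed embedding into $Y$. Otherwise, the points $h(r(x_k))$ converge in $Y$ by \eqref{equation_close}. Since $h$ is a closed embedding into $Y$, the points $r(x_k)$ converge in $A$. By \eqref{equation_close} again, so do the points $x_k$.
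\end{proof}

\section{The structure theorem}

We now show that every member of $\CC$ can be built from standard spaces by a well-founded recursion.

\begin{definition}
A \emph{scheme} for a non-empty $X\subseteq 2^\omega$ is a family $(X_t:t\in T)$ of non-empty sets, indexed by a well-founded tree $T\subseteq\omega^{<\omega}$, such that:
\begin{itemize}
\item $X_\varnothing=X$,
\item For every $t\in T$, the sets $X_{t^\frown n}$ with $t^\frown n\in T$ are distinct, and they form a regular cellular family in $X_t$.
\end{itemize}
We denote this family by $\UU_t$ and its kernel by $A_t$. We denote by $\HH$ the collection of all sets that have a scheme.
\end{definition}

By countable choice, a non-empty $X$ belongs to $\HH$ whenever there is a regular cellular family in $X$ that is contained in $\HH$.

\begin{lemma}\label{lemma_wqo}
The collection $\HH$ is wqo under $\sqsubseteq$.
\end{lemma}
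\begin{proof}
Let $Q$ consist of the standard subspaces of $2^\omega$ ordered by $\sqsubseteq$, together with $\varnothing$, which we declare incomparable with all of them. By Proposition \ref{proposition_standard_bqo}, $Q$ is bqo. Given a sequence in $\HH$, choose a scheme for each term and label each node $t$ by $A_t$. Theorem \ref{theorem_trees} yields an earlier term $X$ with scheme $(X_t:t\in T)$, a later term $X'$ with scheme $(X'_t:t\in T')$, and a meet-preserving injection $\varphi:T\longrightarrow T'$ such that $A_t\leq A'_{\varphi(t)}$ in $Q$ for all $t$.

We show that $X_t\sqsubseteq X'_{\varphi(t)}$ by induction on the well-founded tree $T$. Since $\varphi$ is injective and preserves meets, it sends distinct children of $t$ to extensions of distinct children of $\varphi(t)$. By the inductive hypothesis, there is therefore an injection $\iota:\UU_t\longrightarrow\UU'_{\varphi(t)}$ with $U\sqsubseteq\iota(U)$ for every $U$. If $A_t=\varnothing$ then $A'_{\varphi(t)}=\varnothing$. In this case both spaces are the topological sums of their families, and the closed embeddings can simply be put together. If $A_t\neq\varnothing$, apply Lemma \ref{lemma_extension}.

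In conclusion, $X\sqsubseteq X'_{\varphi(\varnothing)}\sqsubseteq X'$.
\end{proof}

\begin{theorem}\label{theorem_structure}
Every non-empty $X\in\CC$ has a scheme.
\end{theorem}
\begin{proof}
Call $s\in 2^{<\omega}$ \emph{settled} if $X\cap\Ne_t\in\HH\cup\{\varnothing\}$ for every $t\supseteq s$. Set
$$
R=X\setminus\bigcup\{\Ne_s:s\text{ is settled}\},
$$
and notice that $R$ is closed in $X$ and belongs to $\CC$.

\noindent{\bf Claim 1.} If $R\cap\Ne_s=\varnothing$ then $s$ is settled.

Let $t\supseteq s$ be such that $X\cap\Ne_t\neq\varnothing$. Every point of $X\cap\Ne_t$ has a settled initial segment extending $t$. The non-empty sets $X\cap\Ne_v$, where $v$ is minimal among the settled extensions of $t$, form a cellular family in $X\cap\Ne_t$ that has empty kernel and is contained in $\HH$. Hence $X\cap\Ne_t\in\HH$. $\blacksquare$

By Claim 1, it suffices to prove that $R$ is empty. Suppose that it is not, and set $S=\{t\in 2^{<\omega}:R\cap\Ne_t\neq\varnothing\}$. By Theorem \ref{theorem_piece} and strong homogeneity, we can fix $s\in S$ such that $R\cap\Ne_t$ is standard for every $t\in S$ extending $s$. For $t\in S$, let $\UU(t)$ consist of the non-empty sets $X\cap\Ne_u$, where $u\supseteq t$ and $u$ is a minimal element of $2^{<\omega}\setminus S$. This is a cellular family in $X\cap\Ne_t$ with kernel $R\cap\Ne_t$, and it is contained in $\HH$ by Claim 1. It is null, because the parent of each such $u$ belongs to $S$ and there are finitely many $u$ of each length.

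Let $D(t)$ be the initial segment of $(\HH,\sqsubseteq)$ generated by $\UU(t)$. It can only shrink when $t$ is extended within $S$. By Lemma \ref{lemma_wqo}, we can fix $t_0\in S$ extending $s$ such that $D(t)=D(t_0)$ for every $t\in S$ extending $t_0$.

\noindent{\bf Claim 2.} If $t\in S$ extends $t_0$ then $\UU(t)$ is rich.

Let $U\in\UU(t)$ and $x\in R\cap\Ne_t$. For every $n\geq|t|$ we have $U\in D(t)=D(x\re n)$. So there is $V_n\in\UU(x\re n)\subseteq\UU(t)$ with $U\sqsubseteq V_n$. Since $V_n\subseteq\Ne_{x\re n}\setminus\{x\}$, every neighborhood of $x$ contains infinitely many distinct sets $V_n$. $\blacksquare$

Thus $\UU(t)$ is regular, and $X\cap\Ne_t\in\HH$, for every $t\in S$ extending $t_0$. The other extensions of $t_0$ are covered by Claim 1. Therefore $t_0$ is settled, which contradicts $t_0\in S$.
\end{proof}

\begin{corollary}\label{corollary_wqo}
The family $\CC$ is wqo under $\sqsubseteq$.
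\end{corollary}

\section{The square theorem}\label{section_main}

In this section, all spaces are subspaces of $2^\omega$, and $1$ denotes a one-point space. We will say that $E$ is a \emph{factor} of $F$ if $F\cong E\times G$ for some $G$. The next lemma collects everything that we will use about function spaces. It is well known (see \cite{BdG}).

\begin{lemma}\label{lemma_functor}
The following hold.
\begin{enumerate}
\item $C_p(X\oplus Y)\cong C_p(X)\times C_p(Y)$. If $C_p(X_n)\cong C_p(Y_n)$ for every $n$ in a countable index set, then $C_p(\bigoplus_n X_n)\cong C_p(\bigoplus_n Y_n)$.
\item If $Z\sqsubseteq X$ then $C_p(Z)$ is a factor of $C_p(X)$.
\item If $Z$ is the union of two closed sets $Z_0$ and $Z_1$ that meet in exactly one point, then $C_p(Z)\times C_p(1)\cong C_p(Z_0)\times C_p(Z_1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), notice that $C_p(\bigoplus_n X_n)\cong\prod_n C_p(X_n)$. For (2), we may assume that $Z$ is a non-empty closed subset of $X$. By \cite[Theorem 7.3]{Ke} there is a retraction $r:X\longrightarrow Z$. Then $f\longmapsto(f\re Z,\,f-f\circ r)$ is a linear homeomorphism of $C_p(X)$ onto $C_p(Z)\times\{g\in C_p(X):g\re Z=0\}$. For (3), use the map $(f,c)\longmapsto(f\re Z_0,\,c+f\re Z_1)$.
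\end{proof}

We will say that $X$ \emph{absorbs} $Y$ if $C_p(X)\cong C_p(X)\times C_p(Y)$. Our goal is to show that every infinite $X\in\CC$ absorbs itself.

\begin{lemma}\label{lemma_absorb}
The following hold.
\begin{enumerate}
\item If $Z\sqsubseteq X$ and $Z$ absorbs $Y$, then $X$ absorbs $Y$.
\item Every infinite space absorbs every finite space.
\item If $X\oplus Y\sqsubseteq X$ then $X$ absorbs $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), write $C_p(X)\cong C_p(Z)\times G$, and replace $C_p(Z)$ with $C_p(Z)\times C_p(Y)$. For (2), observe that an infinite space has a closed subspace $Z$ homeomorphic to $\omega$ or to $\omega+1$. Since $Z\approx Z\oplus Y$ for every finite $Y$, part (1) applies.

For (3), fix closed embeddings $g:X\longrightarrow X$ and $j:Y\longrightarrow X$ with disjoint ranges. Set $Z_0=X$ and $Z_{n+1}=j[Y]\cup g[Z_n]$. This is a decreasing sequence of closed sets. Since $g$ is injective, its intersection $Z$ satisfies $Z=j[Y]\cup g[Z]$. The two sets on the right are closed and disjoint, so $Z\approx Y\oplus Z$. Hence $Z$ absorbs $Y$, and part (1) applies again.
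\end{proof}

\begin{lemma}\label{lemma_regular}
Assume that $X$ is infinite, and that there is a regular cellular family $\UU$ in $X$ with non-empty kernel $A$. Then $X$ absorbs itself.
\end{lemma}
\begin{proof}
We distinguish two cases.

\noindent{\bf Case 1:} $|A|\geq 2$.

Since $A$ is strongly homogeneous and zero-dimensional, we have $A\oplus A\approx A$. Realize $X\oplus X$ as $0^\frown X\cup 1^\frown X$. The two copies of $\UU$ together form a null cellular family in this space, with kernel $A\oplus A$. So $X\oplus X\sqsubseteq X$ by Lemma \ref{lemma_extension}, and we conclude by Lemma \ref{lemma_absorb}(3).

\noindent{\bf Case 2:} $A=\{a\}$.

Since $X$ is infinite, $\UU$ is non-empty, hence infinite by richness. List it without repetitions as $\{U_n:n\in\omega\}$. Since $\UU$ is null, the complements of finite unions of its members form a neighborhood base at $a$. Fix $\pi:\omega\longrightarrow\omega$ such that every $\pi^{-1}(n)$ is infinite. Let $\mathbf{0}\in 2^\omega$ be constantly $0$, and for $I\subseteq\omega$ set
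$$
Z(I)=\{\mathbf{0}\}\cup\bigcup_{k\in I}(0^k1)^\frown U_{\pi(k)}.
$$
The copies of the sets $U_{\pi(k)}$ form a null cellular family in $Z=Z(\omega)$ with kernel $\{\mathbf{0}\}$. Therefore $Z\sqsubseteq X$ by Lemma \ref{lemma_extension}.

Let $I\subseteq\omega$ contain exactly one element of each $\pi^{-1}(n)$. By matching the summands, one sees that $Z(I)\approx X$ and $Z(\omega\setminus I)\approx Z$. These two closed sets cover $Z$ and meet only at $\mathbf{0}$. So Lemmas \ref{lemma_absorb}(2) and \ref{lemma_functor}(3) give
$$
C_p(Z)\cong C_p(Z)\times C_p(1)\cong C_p(X)\times C_p(Z).
$$
Thus $Z$ absorbs $X$, and we conclude by Lemma \ref{lemma_absorb}(1).
\end{proof}

\begin{theorem}\label{theorem_main}
If $X\in\CC$ is infinite then $C_p(X)\cong C_p(X)\times C_p(X)$.
\end{theorem}
\begin{proof}
By Theorem \ref{theorem_structure}, we can fix a scheme $(X_t:t\in T)$ for $X$. We prove by induction on $T$ that every infinite $X_t$ absorbs itself. If $A_t\neq\varnothing$, this is Lemma \ref{lemma_regular}.

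So assume that $A_t=\varnothing$. Then $X_t\approx Y\oplus D$, where $Y$ is the sum of the infinite members of $\UU_t$ and $D$ is the sum of the finite ones. By the inductive hypothesis and Lemma \ref{lemma_functor}(1), we have $C_p(Y)\cong C_p(Y\oplus Y)$. The space $D$ is countable and discrete. If $D$ is infinite then $D\approx D\oplus D$, hence $X_t$ absorbs itself. If $D$ is finite then $Y$ is infinite. In this case $C_p(X_t)\cong C_p(Y)$ by Lemma \ref{lemma_absorb}(2), and the same conclusion follows.
\end{proof}

\section{Counting function spaces}\label{section_counting}

The square theorem yields a Schr\"oder--Bernstein principle, by the classical argument of \cite{Pe}.

\begin{corollary}\label{corollary_sb}
Let $X,Y\in\CC$. If each of $C_p(X)$ and $C_p(Y)$ is a factor of the other, then $C_p(X)\cong C_p(Y)$. In particular, this holds if $X\sqsubseteq Y\sqsubseteq X$.
\end{corollary}
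\begin{proof}
Set $E=C_p(X)$ and $F=C_p(Y)$. If $X$ or $Y$ is finite, compare dimensions. Otherwise, write $E\cong F\times G$. By Theorem \ref{theorem_main}, we have $E\cong F\times F\times G\cong F\times E$. Symmetrically, $F\cong E\times F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_intro_counting}]
We work in $\ZFC$, with $\CC$ the Borel sets. By \cite{BP}, the Banach spaces $C(K)$ for countable compact $K$ fall into $\aleph_1$ isomorphism classes. By the Closed Graph Theorem, a linear homeomorphism between two spaces $C_p(K)$ with $K$ compact is also an isomorphism of Banach spaces. This gives the lower bound.

Call $X$ and $Y$ \emph{equivalent} if $X\sqsubseteq Y\sqsubseteq X$. By Theorem \ref{theorem_structure} and Corollary \ref{corollary_sb}, it is enough to show that $\HH$ has at most $\aleph_1$ equivalence classes. There are $\aleph_1$ Borel Wadge classes, so there are at most $\aleph_1$ standard spaces up to homeomorphism by Theorems \ref{theorem_low} and \ref{theorem_steel}. Let $\HH_\rho$ consist of the sets that have a scheme whose tree has rank less than $\rho$, so that $\HH=\bigcup_{\rho<\omega_1}\HH_\rho$. We show by induction on $\rho<\omega_1$ that $\HH_\rho$ has at most $\aleph_1$ classes. Only the successor step needs an argument.

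Given $X\in\HH_{\rho+1}$, fix a regular cellular family $\UU\subseteq\HH_\rho$ in $X$, with kernel $A$. Let $\FF$ consist of the members of $\UU$ that lie below only finitely many members of $\UU$. By Lemma \ref{lemma_wqo}, the set $\FF$ is finite. Associate to $X$ the following data:
\begin{itemize}
\item The homeomorphism type of $A$,
\item The equivalence classes of the members of $\FF$, with multiplicities,
\item The initial segment of $\HH_\rho$ generated by $\UU\setminus\FF$.
\end{itemize}
An initial segment of a wqo is determined by a finite set, so there are at most $\aleph_1$ possible data. Finally, two spaces with the same data are equivalent. Indeed, if $A\neq\varnothing$ then $\FF=\varnothing$ by richness, and Lemma \ref{lemma_extension} applies in both directions. If $A=\varnothing$, match the two finite families, then embed the remaining summands of one space, one at a time, into distinct remaining summands of the other.
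\end{proof}

\section{A definable counterexample under $\VL$}

Here we prove Theorem \ref{theorem_intro_vl}. Given $x\in\omega^\omega$, let $\omega_1^x$ be the first ordinal that has no presentation recursive in $x$. We will use two facts from \cite{MW}: every real in $\GL_{\omega_1^x}$ is hyperarithmetic in $x$, and $\omega_1^y\leq\omega_1^x$ whenever $y$ is hyperarithmetic in $x$. The following is part of \cite[Lemma 11.3]{MV}, which is proved by the method of \cite{Vi}.

\begin{lemma}[Medini, Vidny\'anszky]\label{lemma_set}
Assume $\VL$. Then there is an uncountable coanalytic $X\subseteq\omega^\omega$ on which the map $x\longmapsto\omega_1^x$ is injective.
\end{lemma}

Fix such an $X$, and enumerate it as $\{x_\alpha:\alpha<\omega_1\}$ so that $\omega_1^{x_\alpha}$ increases with $\alpha$. Call $S\subseteq X$ \emph{stationary} if $\{\alpha:x_\alpha\in S\}$ is stationary in $\omega_1$. The next lemma will replace the rigidity of the Bernstein set used in \cite{KM}.

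\begin{lemma}\label{lemma_fodor}
Assume $\VL$. Let $S\subseteq X$ be stationary, and let $f_1,\ldots,f_p:S\longrightarrow X$ be continuous. Then there are a stationary $C\subseteq S$ and a finite $J\subseteq X$ such that $f_i(x)\in J\cup\{x\}$ for all $x\in C$ and all $i$.
\end{lemma}
\begin{proof}
By induction, it is enough to consider a single function $f$. Let $z$ be a real that codes the set of all pairs of basic clopen sets $(U,V)$ with $f[S\cap U]\subseteq V$. Then $f(x)$ is recursive in $(x,z)$ for every $x\in S$. Fix $\delta<\omega_1$ with $z\in\GL_\delta$. All but countably many $x\in S$ satisfy $\omega_1^x>\delta$. For these, $z$ and $f(x)$ are hyperarithmetic in $x$, hence $\omega_1^{f(x)}\leq\omega_1^x$. In other words, $f(x_\alpha)\in\{x_\beta:\beta\leq\alpha\}$ for all but countably many $x_\alpha\in S$. By Fodor's Lemma, there is a stationary set on which $f$ is the identity or is constant.
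\end{proof}

Given a finite subset $F$ of a space $Y$ and $\varepsilon>0$, let $O(F,\varepsilon)$ be the set of all $u\in C_p(Y)$ such that $|u(y)|<\varepsilon$ for every $y\in F$. The two parts of the following result are \cite[Theorem 2.1 and Lemma 2.2]{KM}.

\begin{theorem}[Krupski, Marciszewski]\label{theorem_km}
Let $Y$ and $Z$ be infinite spaces, and let $\Psi:C_p(Y)\longrightarrow C_p(Z)$ be a homeomorphism with $\Psi(0)=0$.
\begin{enumerate}
\item For every $n\geq 1$, the space $Z$ is a countable union of sets $G$ with the following property. There are $m\geq 1$ and continuous $f_1,\ldots,f_p:G\longrightarrow Y$ such that $|\Psi(u)(z)|\leq 1/n$ whenever $z\in G$ and $u\in O(\{f_1(z),\ldots,f_p(z)\},1/m)$.
\item For every finite $F\subseteq Y$ there is a finite $B\subseteq Z$ such that, for all $z\in Z\setminus B$ and $r\in\RRR$, some $u\in C_p(Y)$ vanishes on $F$ and satisfies $\Psi(u)(z)=r$.
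\end{enumerate}
\end{theorem}

\begin{theorem}\label{theorem_counterexample}
Assume $\VL$, and let $X$ be as in Lemma \ref{lemma_set}. Then $C_p(X)$ is not homeomorphic to $C_p(X)\times C_p(X)$.
\end{theorem}
\begin{proof}
We follow \cite[Section 4]{KM}. Suppose that $\Phi:C_p(X)\longrightarrow C_p(X\times 2)$ is a homeomorphism. After a translation, we may assume that $\Phi(0)=0$.

Apply Theorem \ref{theorem_km}(1) to $\Phi^{-1}$ with $n=1$. One of the resulting sets $G$ is stationary. Compose its functions with the projection $X\times 2\longrightarrow X$, and apply Lemma \ref{lemma_fodor}. We obtain a stationary $C'\subseteq X$, a finite $J'\subseteq X$ and $k\geq 1$ such that
\begin{equation}\label{equation_first}
|\Phi^{-1}(v)(c)|\leq 1\quad\text{whenever }c\in C'\text{ and }v\in O((J'\cup\{c\})\times 2,1/k).
\end{equation}
Next, apply Theorem \ref{theorem_km}(1) to $\Phi$ with $n=2k$. Among the resulting sets there are $G_0$ and $G_1$ such that $\{c\in C':(c,0)\in G_0\text{ and }(c,1)\in G_1\}$ is stationary. By Lemma \ref{lemma_fodor}, we obtain a stationary $C\subseteq C'$, a finite $J\subseteq X$ and $m\geq 1$ such that
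\begin{equation}\label{equation_second}
|\Phi(u)(c,i)|\leq\frac{1}{2k}\quad\text{whenever }c\in C,\ i\in 2\text{ and }u\in O(J\cup\{c\},1/m).
\end{equation}

By continuity, there is a finite $I\subseteq X$ containing $J'$ such that $\Phi^{-1}[V]\subseteq O(J,1/m)$, where $V=\{v\in C_p(X\times 2):v\re(I\times 2)=0\}$. Since $C$ is infinite, Theorem \ref{theorem_km}(2) gives $c\in C\setminus I$ and $v^+,v^-\in V$ with $\Phi^{-1}(v^{\pm})(c)=\pm 2$. Set
$$
W=\{v\in V:\max\{|v(c,0)|,|v(c,1)|\}\geq 1/k\}.
$$
By \eqref{equation_first}, both $v^+$ and $v^-$ belong to $W$. Evaluation at $(c,0)$ and $(c,1)$ is a continuous linear map of $V$ onto $\RRR^2$. Hence $W$ is homeomorphic to the product of a topological vector space and the complement of an open square in the plane. In particular $W$ is connected, so there is $v\in W$ with $\Phi^{-1}(v)(c)=0$. But then $\Phi^{-1}(v)\in O(J\cup\{c\},1/m)$, and \eqref{equation_second} shows that $v\notin W$. This is a contradiction.
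\end{proof}

\section{Final remarks and open questions}

The arguments of Section \ref{section_main} use nothing about $C_p$ beyond Lemma \ref{lemma_functor}. That lemma remains true if $C_p(X)$ is replaced by the free abelian topological group $A(X)$, and $\cong$ is read as topological isomorphism. Part (1) holds because $A$ turns sums into coproducts, and finite coproducts of abelian topological groups are products. Part (2) holds because a retraction onto $Z$ induces a continuous projection onto a copy of $A(Z)$. For part (3), the same formula as before gives a bijection between continuous maps $Z\oplus 1\longrightarrow G$ and continuous maps $Z_0\oplus Z_1\longrightarrow G$, natural in the abelian topological group $G$. Thus we also have the following.

\begin{theorem}
If $X\in\CC$ is infinite then $A(X)$ is topologically isomorphic to $A(X)\times A(X)$.
\end{theorem}

Theorem \ref{theorem_intro_vl} shows that Theorem \ref{theorem_intro_borel} cannot be extended to coanalytic spaces in $\ZFC$. We do not know what happens on the other side of the first projective level.

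\begin{question}
Does $\ZFC$ prove that $C_p(X)\cong C_p(X)\times C_p(X)$ for every infinite zero-dimensional analytic space $X$?
\end{question}

Finally, Corollary \ref{corollary_sb} gives a topological condition that is sufficient for two function spaces to be linearly homeomorphic. It is not necessary, as the ordinals $\omega+1$ and $\omega\cdot 2+1$ show. So our results count the linear types, but they do not list them.

\begin{question}
Can complete invariants for the linear homeomorphism type of $C_p(X)$, for $X$ zero-dimensional and Borel, be read off from a scheme for $X$?
\end{question}

\end{document}
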